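# Scattering theory of the limits to cooling in passive opto-mechanical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest friction that a passive linear optical system can exert on a moving object at a given limiting temperature. The answer depends only on a coupling strength $g$ and on a linewidth $\kappa$ defined by the static scattering matrix. It holds for any number of scatterers, resonances and loss channels, and is the best possible at every temperature. The friction coefficient never exceeds $g^2/(\hbar\kappa^2)$, and any system reaching this value cools to exactly $k_BT=\hbar\kappa/2$. A Fabry-Perot resonator is optimal above this temperature, and an explicit three-mirror resonator is optimal below it. We also obtain a lower bound on the phonon number of a thermally damped oscillator, which is asymptotically exact for unresolved sidebands.

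## I. Introduction

Light can damp the motion of a scatterer because the field takes time to adjust to its position. Xuereb *et al.* [1] described this effect with transfer matrices, treating atoms and mirrors on the same footing. For an atom facing a mirror they found $k_BT=\hbar/(2\tau)$, with $\tau$ the round-trip time. For a resonator with a mobile mirror they found $k_BT=\hbar\kappa/2$. They conjectured that these results resemble each other because, in each case, the laser is coupled to a system with a definite decay rate.

Their calculation was later extended to one mobile scatterer among arbitrary fixed elements [2,3]. The limits of cooling with a single optical mode are also known [4,5]. Those limits can be evaded by passive means, including dissipative coupling [6], auxiliary cavities [7–9], Fano mirrors [10] and coherent feedback [11,12]. These works evaluate or optimize given arrangements, and do not say how well an arbitrary one can perform. General inequalities between force and diffusion have recently been derived from the scattering matrix [13], but in an approximation that neglects the delay and therefore contains no friction.

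In this paper we solve the optimization over all passive linear systems. We define a linewidth that needs no decomposition into modes, bound the friction at each temperature, and construct systems that attain the bound. This gives a precise form of the conjecture of Ref. [1]: the temperature at maximal friction is universal, while lower temperatures are possible at a calculable cost in friction. Our main tool is Loewner's theorem, whose relevance to scattering was pointed out by Wigner and von Neumann [14].

## II. Model

Consider a chain of optical elements along the $x$ axis. The fixed elements may be dispersive or absorbing. Any number of point-like scatterers are mobile, and the $j$th is displaced from $x_j$ by $u_jq(t)$. Here $q$ is the mechanical coordinate and the real numbers $u_j$ give the shape of the mechanical mode.

In the gaps the field is a vector $E=(E_\rightarrow,E_\leftarrow)^T$, normalized so that squared moduli are powers. At frequency $\omega=ck$ it obeys $\partial_xE=ik\sigma E$, with $\sigma=\mathrm{diag}(1,-1)$. In its rest frame, a mobile scatterer maps the field on its left to that on its right through

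$$
M_j=\begin{pmatrix}1+i\zeta_j&i\zeta_j\\-i\zeta_j&1-i\zeta_j\end{pmatrix},\qquad M_j^\dagger\sigma M_j=\sigma. \tag{1}
$$

The polarizability $\zeta_j$ is real, independent of frequency, and of arbitrary size.

The pump is coherent, with frequency $\omega_0$ and total photon current $\Phi$. All other input modes are in the vacuum state. We work to first order in $q$ and in the field fluctuations.

### A. Scattering states and stored energy

We count every loss channel as a port, so that the static scattering matrix $S(\omega)$ is unitary. The interior of the system is described by a vector containing the fields in the gaps and the internal amplitudes of any resonant elements. Its squared norm is the stored energy, to which a gap contributes $\int\|E\|^2dx/c$. Passivity means that this energy changes only through the powers entering and leaving the ports.

Let $\psi_\omega$ be the linear map from the incoming amplitudes at frequency $\omega$ to the stationary interior state. We take $S$ and $\psi_\omega$ to be smooth in $\omega$. Apply the energy balance to a superposition of two frequencies. Its beat terms give $i(\omega-\omega')\psi_\omega^\dagger\psi_{\omega'}=1-S^\dagger(\omega)S(\omega')$, that is,

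$$
\psi_\omega^\dagger\psi_{\omega'}=i\,\frac{1-S^\dagger(\omega)S(\omega')}{\omega'-\omega}. \tag{2}
$$

For $\omega'\to\omega$ this is the time-delay matrix $Q=-iS^\dagger\partial_\omega S$ [15].

The pump produces the state $\phi=\psi_{\omega_0}a_0$. We normalize its incoming amplitudes by $\|a_0\|^2=\Phi$, so that $\|\phi\|^2$ is the number of stored photons.

### B. Linewidth of an arbitrary system

Let $\kappa>0$ be such that

$$
U(z)+U^\dagger(z)\ge0\quad\text{for all }|z|\le\kappa,\qquad U(z)=S^\dagger(\omega_0)S(\omega_0+z). \tag{3}
$$

In words, no eigenphase of $U$ exceeds a quarter turn within $\pm\kappa$ of the pump. Our results hold for any such $\kappa$, and we call the largest one the linewidth. For a single mode pumped on resonance, or one half-width away from it, this is the usual amplitude decay rate (Sec. V).

A limit on the storage time is enough to guarantee Eq. (3). Suppose that $Q\le\tau$ for $|\omega-\omega_0|\le\pi/(2\tau)$. Since $\partial_\omega S=iSQ$, the image $U(z)y$ of a unit vector $y$ moves on the unit sphere with speed at most $\tau$. Hence $\mathrm{Re}\,y^\dagger Uy\ge\cos\tau z$, and we may take $\kappa=\pi/(2\tau)$.

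### C. Friction and diffusion

For a function of position, write $[\![X]\!]=\sum_ju_j[X(x_j^-)-X(x_j^+)]$. The force conjugate to $q$ is then $F=[\![E^\dagger E]\!]/c$. Define

$$
f(\omega)=\frac{\hbar\sqrt{\omega\omega_0}}{c}\,[\![\psi_\omega^\dagger(x)\phi(x)]\!],\qquad \Sigma(\omega)=\|f(\omega)\|^2, \tag{4}
$$

where $f$ has one component per port. Appendix A shows that the force noise spectrum at mechanical frequency $\Omega$ is $\Sigma(\omega_0+\Omega)$, and that the friction force $-\beta\dot q$ has the coefficient

$$
\beta(\Omega)=\frac{\Sigma(\omega_0+\Omega)-\Sigma(\omega_0-\Omega)}{2\hbar\Omega}. \tag{5}
$$

For slow motion, the diffusion, friction and temperature in the conventions of Ref. [1] are therefore

$$
D=\Sigma(\omega_0),\qquad\beta=\Sigma'(\omega_0)/\hbar,\qquad k_BT=D/(2\beta). \tag{6}
$$

These are the standard relations of quantum noise theory [4,16], here written for a chain of scatterers. Related scattering formulas are known for current-induced forces [17].

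### D. Coupling strength

We express the amplitude $f$ as an overlap with an interior state,

$$
f(\omega)=\psi_\omega^\dagger\,v(\omega). \tag{7}
$$

To find $v$, choose a continuous, piecewise smooth function $u(x)$ that equals $u_j$ at $x_j$ and vanishes on the fixed elements and at the ports. Then $[\![\psi_\omega^\dagger\phi]\!]$ is the integral of $\partial_x(u\psi_\omega^\dagger\phi)$ over the gaps. The propagation equation gives

$$
v(\omega)=\hbar\sqrt{\omega\omega_0}\,\Big[\partial_xu-i\,\frac{\omega-\omega_0}{c}\,u\,\sigma\Big]\phi. \tag{8}
$$

We define the coupling strength by

$$
g=\|v\|+2\kappa\,\|\partial_\omega v\|, \tag{9}
$$

evaluated at $\omega_0$. Any other $v$ obeying Eq. (7) may be used in its place.

If $u$ changes linearly by $\Delta u_l$ across a gap of length $L_l$ holding $N_l$ photons, then $\|v\|^2=(\hbar\omega_0)^2\sum_l(\Delta u_l/L_l)^2N_l$. For the mirror of a good resonator of length $L$, the second term of Eq. (9) is smaller by a factor of order $\kappa L/c$. We then recover the familiar linearized coupling $g=\hbar(\omega_0/L)\sqrt N$.

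Coupled-mode models, in any number of dimensions, also obey Eqs. (2) and (5)–(7). A force linear in the mode fluctuations gives a constant $v$. A position-dependent decay rate [6] adds a term linear in $\omega$, as is seen on eliminating the input field with the equation of motion of the mode. Section III covers these models as well.

### E. Example: systems with a single port

With one port, $\Sigma(\omega)/\Phi$ is symmetric under the exchange of $\omega$ and $\omega_0$. On the diagonal it equals $(F_0/\Phi)^2$, where $F_0$ is the static force. Its derivative with respect to $\omega$ is thus half of its derivative along the diagonal, and

$$
D=\frac{F_0^2}{\Phi},\qquad\beta=\frac{F_0}{\hbar\Phi}\,\frac{\partial F_0}{\partial\omega_0}. \tag{10}
$$

The first relation is the equality case of the force–diffusion inequality of Ref. [13]. For a scatterer at distance $d$ from a perfect mirror,

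$$
F_0=2\hbar k_0\Phi\,\big(1-|1-i\zeta+i\zeta e^{2ik_0d}|^{-2}\big), \tag{11}
$$

and Eq. (10) returns the diffusion coefficient of Ref. [1]. We compare the friction in Secs. IV and V.

## III. General system of fixed and mobile scatterers

Introduce the reduced temperature and the friction scale

$$
\theta=\frac{2k_BT}{\hbar\kappa},\qquad\beta_*=\frac{g^2}{\hbar\kappa^2}.
$$

Our main result is that every passive linear system with $\beta>0$ obeys

$$
\boxed{\;\frac{\beta}{\beta_*}\le
\begin{cases}
\dfrac{2\theta}{1+\theta^2},&0<\theta\le1,\\[2ex]
\dfrac{2\theta-1}{\theta^2},&\theta\ge1.
\end{cases}\;} \tag{12}
$$

We derive it here from Eqs. (2), (3), (6) and (7) alone. Section V shows that it cannot be improved at any $\theta$.

### A. Frequency dependence of the scattering states

By Eq. (3), the matrix $1+U(z)$ is invertible for $|z|\le\kappa$. Define

$$
h(z)=-i\,\frac{U(z)-1}{U(z)+1},\qquad\chi(z)=\psi_{\omega_0+z}\,[1-ih(z)]. \tag{13}
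$$

An eigenvalue $e^{i\varphi}$ of $U$ corresponds to the eigenvalue $\tan(\varphi/2)$ of $h$. Thus $h$ is Hermitian, $h(0)=0$, and $\|h\|\le1$. Inserting $U=(1+ih)(1-ih)^{-1}$ into Eq. (2) gives

$$
\chi^\dagger(z)\chi(z')=2\,\frac{h(z')-h(z)}{z'-z}. \tag{14}
$$

We now use Loewner's theorem in the following form [18, Ch. V]. Let $m$ be real and continuously differentiable on $(-\kappa,\kappa)$, with $m(0)=0$. Suppose that all matrices of divided differences $[m(z_i)-m(z_l)]/(z_i-z_l)$, with derivatives on the diagonal, are positive semidefinite. Then there is a finite positive measure $\mu$ on $[-1,1]$ such that

$$
m(z)=\int\frac{z}{\kappa-sz}\,d\mu(s). \tag{15}
$$

The theorem applies to $m=y^\dagger hy$ for any fixed unit vector $y$, because Eq. (14) shows its matrices of divided differences to be Gram matrices. Since $|m|\le1$, monotone convergence as $z\to\pm\kappa$ gives

$$
\int\frac{d\mu}{1-s}\le1,\qquad\int\frac{d\mu}{1+s}\le1. \tag{16}
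$$

The average of these two inequalities implies $\int d\mu\le1$.

Equations (14) and (15) also give

$$
\langle\chi(z)y|\chi(z')y\rangle=\int\frac{2\kappa\,d\mu}{(\kappa-sz)(\kappa-sz')}.
$$

Evaluating this kernel and its derivatives at $z=z'=0$, we find for every real $p$

$$
\|\chi y\|^2\le\frac2\kappa,\qquad\|p\,\chi y+\kappa\,\chi'y\|^2=\frac2\kappa\int(s+p)^2d\mu. \tag{17}
$$

In particular, $Q(\omega_0)\le2/\kappa$.

We bound the last integral by the classical method of polynomial majorants [19]. The first identity we need is

$$
(s+p)^2=\frac{(p+\frac12)^2}{2(1-s)}+\frac{(p-\frac12)^2}{2(1+s)}-\frac{(s^2+ps-\frac12)^2}{1-s^2}.
$$

Dropping the last term and using Eq. (16), we obtain

$$
\int(s+p)^2d\mu\le p^2+\tfrac14. \tag{18}
$$

The second identity holds for $p=2-3s_0$:

$$
(1-s)(s+p)^2=4(1-s_0)^3-(s-s_0)^2(s+3-4s_0).
$$

For $0<s_0\le\frac12$ the subtracted term is nonnegative on $[-1,1]$. Dividing by $1-s$ and integrating yields

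$$
\int(s+2-3s_0)^2d\mu\le4(1-s_0)^3. \tag{19}
$$

### B. Friction at a given temperature

From Eqs. (7) and (13), $\Sigma=v^\dagger\chi(1+h^2)^{-1}\chi^\dagger v$. Since $h^2=O(z^2)$, the middle factor affects neither $\Sigma$ nor $\Sigma'$ at $z=0$.

Because $\Sigma$ is nonnegative, $\beta>0$ requires $\Sigma(\omega_0)>0$. We can therefore choose $y=f(\omega_0)/\|f(\omega_0)\|$. At $z=0$ we then have

$$
\sqrt\Sigma=\langle\chi y|v\rangle,\qquad(\sqrt\Sigma)'=\mathrm{Re}\,\big[\langle\chi'y|v\rangle+\langle\chi y|v'\rangle\big].
$$

By Eq. (6), $\theta=\Sigma/(\kappa\Sigma')$, so that $\kappa(\sqrt\Sigma)'=\sqrt\Sigma/(2\theta)$.

Let $C\ge\frac14$ be an upper bound on $\int(s+p)^2d\mu$. The Cauchy–Schwarz inequality and Eq. (17) give

$$
\Big(p+\frac1{2\theta}\Big)\sqrt\Sigma\le\sqrt{\frac{2C}{\kappa}}\,\|v\|+\kappa\sqrt{\frac2\kappa}\,\|v'\|\le g\sqrt{\frac{2C}{\kappa}}. \tag{20}
$$

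Taking $p=\theta/2$ and $C$ from Eq. (18), we find for every $\theta>0$

$$
\Sigma\le\frac{2g^2}{\kappa}\,\frac{\theta^2}{1+\theta^2}. \tag{21}
$$

For $\theta\ge1$ we can instead use Eq. (19) with $s_0=1/(2\theta)$. The left side of Eq. (20) is then $2(1-s_0)\sqrt\Sigma$, whence

$$
\Sigma\le\frac{2g^2}{\kappa}\Big(1-\frac1{2\theta}\Big). \tag{22}
$$

Since $\beta=\Sigma/(\hbar\kappa\theta)$, Eqs. (21) and (22) prove Eq. (12).

It follows that the fraction $\rho=\beta/\beta_*$ is at most one. Solving Eq. (12) for the temperature gives

$$
\frac{1-\sqrt{1-\rho^2}}{\rho}\le\frac{2k_BT}{\hbar\kappa}\le\frac{1+\sqrt{1-\rho}}{\rho}. \tag{23}
$$

This is the sense in which the conjecture of Ref. [1] holds. A system that delivers a sizeable fraction of the available friction must have a temperature of order $\hbar\kappa/k_B$. At $\rho=1$ both bounds coincide and $k_BT=\hbar\kappa/2$, whatever the geometry.

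### C. Occupation of a mechanical oscillator

Now let $q$ be an oscillator with frequency $\Omega$ and zero-point amplitude $q_{\rm zp}$, damped at rate $\gamma$ by a bath of occupation $n_{\rm th}$. At weak coupling the optical cooling and heating rates are $\Gamma_\mp=q_{\rm zp}^2\Sigma(\omega_0\pm\Omega)/\hbar^2$ [4,16]. The stationary occupation $n$ obeys

$$
\gamma(n_{\rm th}-n)=n\Gamma_--(n+1)\Gamma_+. \tag{24}
$$

In this subsection we choose $\kappa$ so that Eq. (3) holds about every frequency between the two sidebands. We let $g$ be the maximum of Eq. (9) over that interval.

The derivation above did not use the fact that the expansion point was the pump frequency. Throughout the interval we therefore have $\Sigma\le2g^2/\kappa$, by Eq. (17), and can write

$$
\Sigma(\omega)=\frac{2g^2}{\kappa}\sin^2\alpha(\omega),\qquad0\le\alpha\le\frac\pi2.
$$

Wherever $\Sigma'>0$, Eq. (21) reads $\Sigma+\kappa^2\Sigma'^2/\Sigma\le2g^2/\kappa$. Hence $\alpha'\le1/(2\kappa)$ wherever $0<\alpha<\pi/2$. As $\alpha$ is continuous, its increase $\delta$ from the lower to the upper sideband satisfies

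$$
\delta\le\delta_*=\min\{\Omega/\kappa,\ \pi/2\}.
$$

Define $\Gamma_*=2g^2q_{\rm zp}^2/(\hbar^2\kappa)$ and $\nu=\gamma(n_{\rm th}-n)/\Gamma_*$. If the light cools at all, then $\nu>0$, and Eq. (24) requires $\delta>0$. With $\alpha$ taken at the lower sideband, Eq. (24) becomes

$$
2\nu+1=\mathrm{Re}\big\{e^{2i\alpha}\big[n+1-ne^{2i\delta}\big]\big\}\le\sqrt{1+4n(n+1)\sin^2\delta}.
$$

On squaring, we obtain

$$
n(n+1)\sin^2\delta_*\ge\nu(\nu+1). \tag{25}
$$

In particular, reaching $n\le1$ requires

$$
\frac{\Gamma_*}{\gamma}\ge(n_{\rm th}-1)\,\frac{\kappa^2}{2\Omega^2}. \tag{26}
$$

A passive scheme built around a broad cavity therefore has two options. It can reduce the linewidth of the complete system to about $\Omega$, or it can raise the cooperativity $\Gamma_*/\gamma$ by a factor of order $(\kappa/\Omega)^2$. This agrees with the finding of Ref. [10] that cooling with a Fano mirror is governed by the width of the narrow hybrid mode.

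## IV. Weak scatterer facing a mirror

For $|\zeta|\ll1$, Eq. (11) reduces to $F_0=-4\hbar k_0\Phi\zeta\sin2k_0d$. Equation (10) then gives

$$
\beta=\frac{16\hbar k_0\Phi\zeta^2}{c}\big[\sin^22k_0d+k_0d\sin4k_0d\big], \tag{27}
$$

which reproduces both velocity-dependent terms of Ref. [1]. For $k_0d\gg1$ the largest friction is $8\hbar k_0^2\zeta^2\Phi\tau$, with $\tau=2d/c$. The temperature at that position is $k_BT=\hbar/(2\tau)$.

To leading order in $\zeta$ this system is a pure delay line, so $\kappa=\pi/(2\tau)$. It is convenient to place $v$ entirely between the scatterer, at $x=0$, and the mirror. Equation (7) is satisfied by

$$
v=\frac{\hbar\sqrt{\omega\omega_0}}{d}\,e^{ik\sigma x}w,\qquad w=\big[(MM^\dagger)^{-1}-1\big]\phi(0^+).
$$

To leading order, $\|w\|^2=8\zeta^2\Phi$, $\|v\|^2=16(\hbar k_0\zeta)^2\Phi/\tau$, and $g=[1+\pi/(2\sqrt3)]\,\|v\|$.

The point of largest friction thus has $\theta=2/\pi$ and $\rho\approx0.34$, where Eq. (12) allows $0.91$. The bound captures the scaling in $\zeta$, $\Phi$ and $\tau$ even though this system has no sharp resonance.

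## V. Resonators that reach the limit

Consider a mode $a$ that decays through a single port at amplitude rate $\kappa_c$. It is coupled with strength $J$ to a lossless mode $b$. The two modes lie at frequencies $\epsilon_a$ and $\epsilon_b$ relative to the pump:

$$
\dot a=-(i\epsilon_a+\kappa_c)a-iJb+\sqrt{2\kappa_c}\,a_{\rm in},\qquad\dot b=-i\epsilon_bb-iJa.
$$

The output is $\sqrt{2\kappa_c}\,a-a_{\rm in}$. The motion couples only to $a$, so $v$ is a constant vector of length $g$ along that mode. With $\Lambda(z)=z-\epsilon_a-J^2/(z-\epsilon_b)$, the stationary solution gives

$$
S=\frac{\kappa_c+i\Lambda}{\kappa_c-i\Lambda},\qquad\Sigma=\frac{2\kappa_cg^2}{\kappa_c^2+\Lambda^2},\qquad h=\frac{\kappa_c[\Lambda(z)-\Lambda(0)]}{\kappa_c^2+\Lambda(z)\Lambda(0)}. \tag{28}
$$

Appendix B obtains these expressions as the high-finesse limit of a chain of three mirrors, the first of which is mobile. Sharpness therefore holds within the scatterer model as well.

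### A. Two mirrors

For $J=0$ and $\epsilon_a=\epsilon>0$ we have a Fabry-Perot resonator, with $h=\kappa_cz/(\kappa_c^2+\epsilon^2-\epsilon z)$. Solving $h(\kappa)=1$ and using Eq. (6), we find

$$
\kappa=\frac{\kappa_c^2+\epsilon^2}{\kappa_c+\epsilon},\qquad\theta=\frac{\kappa_c+\epsilon}{2\epsilon},\qquad\frac{\beta}{\beta_*}=\frac{4\kappa_c\epsilon}{(\kappa_c+\epsilon)^2}=\frac{2\theta-1}{\theta^2}. \tag{29}
$$

As $\epsilon$ runs over $(0,\kappa_c]$, the resonator traces the entire branch $\theta\ge1$ of Eq. (12).

At $\epsilon=\kappa_c$ it has $\kappa=\kappa_c$, stores $\Phi/\kappa$ photons, and gives $\beta=\beta_*=\hbar\omega_0^2\Phi/(L^2\kappa^3)$. With $\kappa_c=c/(4L\zeta^2)$ this is $64\hbar k_0^2L\zeta^6\Phi/c$, in agreement with Ref. [1]. No passive system with the same $g$ and $\kappa$ gives more friction.

The comparison can also be made at equal storage time. If $Q\le\tau$, Sec. II B gives $\beta\le4g^2\tau^2/(\pi^2\hbar)$. A single mode has the peak delay $\tau=2/\kappa_c$, and reaches $3\sqrt3\,g^2\tau^2/(16\hbar)$ at $\epsilon=\kappa_c/\sqrt3$. More elaborate structures can thus gain at most 25%.

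### B. Three mirrors

For $\theta<1$ the Fabry-Perot resonator falls below the bound, and it cannot reach $\theta\le\frac12$ at all. Equality in Eq. (18) requires $\mu$ to be concentrated on the two roots of $s^2+ps-\frac12$, which points to a system with two modes. Given $0<\theta<1$, we choose

$$
\epsilon_a=-\epsilon_b=\frac{2\theta\kappa_c}{1+\theta^2},\qquad J=\frac{\sqrt{2(1-\theta^2)}}{1+\theta^2}\,\kappa_c. \tag{30}
$$

Substitution yields

$$
\Lambda=\frac{(1+\theta^2)z^2-2\kappa_c^2}{(1+\theta^2)z+2\theta\kappa_c},\qquad h=\frac{z(\kappa_c+\theta z)}{2\kappa_c^2+\theta\kappa_cz-z^2}. \tag{31}
$$

The function $h$ has no pole in $[-\kappa_c,\kappa_c]$, is increasing by Eq. (14), and equals $\pm1$ at $z=\pm\kappa_c$. Hence $\kappa=\kappa_c$.

Moreover, $\Lambda(0)=-\kappa/\theta$ and $\Lambda'(0)=(1+\theta^2)/(2\theta^2)$. Equations (6) and (28) then give

$$
k_BT=\frac{\hbar\kappa\theta}{2},\qquad\beta=\beta_*\,\frac{2\theta}{1+\theta^2}. \tag{32}
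$$

This attains the remaining branch of Eq. (12). It also shows that the linewidth by itself sets no lower limit on the temperature.

Cooling a scatterer in front of a fixed cavity was proposed in Ref. [2], and suppressing heating with a second mode was studied in Refs. [7–9]. What is new here is that, with the parameters (30), no further modes, ports or passive feedback loops can improve on this arrangement at the same $g$ and $\kappa$.

The same family saturates Eq. (25) as $\Omega/\kappa\to0$ at fixed $n>0$. Take $\theta=(n+\frac12)\Omega/\kappa$. The linewidth about any frequency between the sidebands is then $\kappa[1+O(\Omega/\kappa)]$, and Eq. (31) gives $\Sigma\simeq(2g^2/\kappa)[\theta+z/(2\kappa)]^2$. Therefore

$$
\Gamma_+\simeq\Gamma_*n^2\frac{\Omega^2}{\kappa^2},\qquad\Gamma_-\simeq\Gamma_*(n+1)^2\frac{\Omega^2}{\kappa^2}.
$$

Equation (24) now yields $\nu\simeq n(n+1)\Omega^2/\kappa^2$, which is equality in Eq. (25) to leading order.

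These statements of optimality refer to fixed coupling strength. Mode $a$ holds $2\Phi\theta^2/[\kappa(1+\theta^2)]$ photons, so maintaining $g$ at small $\theta$ takes a pump power proportional to $\theta^{-2}$.

## VI. Conclusions

We have found the exact trade-off between friction and temperature for passive linear opto-mechanical systems of given coupling strength and linewidth. It follows from the energy balance of the static optical system, and applies to weak scatterers, mirrors, and collective modes of scatterer arrays. Two mirrors suffice to reach the limit for $k_BT\ge\hbar\kappa/2$, and three suffice below that. The same argument bounds the occupation of an oscillator at any mechanical frequency. That bound is asymptotically sharp for $\Omega\ll\kappa$; we do not claim sharpness elsewhere.

The temperature and occupation limits assume a coherent monochromatic pump and weak coupling. They do not cover gain, measurement-based feedback, squeezed input light [20] or modulated driving [21]. The limit $\beta\le\beta_*$ does not involve the input noise, and so remains valid for squeezed light within the linearized theory.

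## Appendix A: Force noise and response to an oscillation

With the scatterers at rest, the positive-frequency field operator is

$$
\hat E=\sqrt{\hbar\omega_0}\,\phi\,e^{-i\omega_0t}+\int d\omega\sqrt{\frac{\hbar\omega}{2\pi}}\;\psi_\omega\,\hat a(\omega)\,e^{-i\omega t},
$$

where $[\hat a_i(\omega),\hat a_l^\dagger(\omega')]=\delta_{il}\delta(\omega-\omega')$. The part of the force linear in the fluctuations is

$$
\delta\hat F(t)=\int\frac{d\omega}{\sqrt{2\pi}}\,f^\dagger(\omega)\,\hat a(\omega)\,e^{-i(\omega-\omega_0)t}+\text{h.c.}
$$

Hence $\int dt\,e^{i\Omega t}\langle\delta\hat F(t)\delta\hat F(0)\rangle=\Sigma(\omega_0+\Omega)$.

To find the friction, let $q=q_0(e^{-i\Omega t}+e^{i\Omega t})$ with $q_0$ real. Let $E_0=\sqrt{\hbar\omega_0}\,\phi$ be the carrier, and $E_1$ either of the sidebands at $\omega=\omega_0\pm\Omega$.

As in Ref. [1], we impose Eq. (1) on the rest-frame field $(1-\sigma u_j\dot q/c)\,E(x_j+u_jq)$. In its sideband component, the displacement contributes $ik_0u_jq_0\sigma E_0$ and the boost contributes $\pm i(\Omega/c)u_jq_0\sigma E_0$. The vector transferred by $M_j$ is therefore

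$$
Y=E_1+iku_jq_0\,\sigma E_0. \tag{A1}
$$

Since $M_j^\dagger\sigma M_j=\sigma$, the quantities $\psi_\omega^\dagger\sigma Y$, $Y^\dagger\sigma Y$ and $E_0^\dagger\sigma E_0$ are continuous at $x_j$. This fixes the jumps of the currents $\psi_\omega^\dagger\sigma E_1$ and $E_1^\dagger\sigma E_1$ at the mobile scatterers.

Both currents are conserved in the gaps, and at the fixed elements once their loss ports are included. No sideband is incident on the system. Summing the jumps thus gives, for the outgoing sideband amplitudes $E_{\rm out}$,

$$
S^\dagger E_{\rm out}=ikq_0[\![\psi_\omega^\dagger E_0]\!]=iq_0\sqrt{\omega/\hbar}\,f(\omega),\qquad\|E_{\rm out}\|^2=2kq_0\,\mathrm{Im}[\![E_0^\dagger E_1]\!]. \tag{A2}
$$

By the unitarity of $S$, it follows that $\mathrm{Im}[\![E_0^\dagger E_1]\!]=cq_0\Sigma(\omega)/(2\hbar)$.

The coefficient of $e^{-i\Omega t}$ in the force is $[\![E_0^\dagger Y_++Y_-^\dagger E_0]\!]/c$, where $\pm$ labels the sidebands. Here $Y$ may be replaced by $E_1$, because $E_0^\dagger\sigma E_0$ is continuous. The imaginary part of this coefficient is therefore

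$$
\frac{q_0}{2\hbar}\big[\Sigma(\omega_0+\Omega)-\Sigma(\omega_0-\Omega)\big].
$$

The corresponding coefficient in $-\beta\dot q$ is $i\Omega\beta q_0$, which proves Eq. (5).

## Appendix B: Realization with three mirrors

Take a mobile mirror $\zeta_1$, a gap $L_1$, a fixed mirror $\zeta_2$, a gap $L_2$ and a perfect mirror, in that order from the left. Write the local reflection amplitude as $E_\leftarrow/E_\rightarrow=-e^{2i\xi}$, with $\xi=0$ at the perfect mirror.

Moving to the left, a gap adds $kL_j$ to $\xi$, and a mirror subtracts $2\zeta_j$ from $\cot\xi$. Let $\xi_1$ be the phase just behind the mobile mirror. The exact solution is

$$
\xi_1=kL_1+\operatorname{arccot}(\cot kL_2-2\zeta_2),\qquad X=\cot\xi_1-2\zeta_1,
$$

$$
S=\frac{1-iX}{1+iX},\qquad P=\frac{1+\cot^2\xi_1}{1+X^2}, \tag{B1}
$$

where $P$ is the power enhancement in the first gap.

Fix a length $L$ with $k_0L$ a multiple of $\pi$, and put $\eta=L/c$. Choose the mirrors and gaps according to

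$$
4\zeta_1^2\eta\kappa_c=1,\qquad2\zeta_2\eta J=1,
$$

$$
k_0(L_1-L)=\operatorname{arccot}(2\zeta_1)+\eta(J-\epsilon_a),\qquad k_0(L_2-L)=\eta(J-\epsilon_b).
$$

Now let $\eta\kappa_c\to0$, keeping $z$, $J$, $\epsilon_a$ and $\epsilon_b$ fixed in units of $\kappa_c$. Then $\tan kL_2\simeq\eta(z-\epsilon_b+J)$, so that, modulo $\pi$,

$$
\operatorname{arccot}(\cot kL_2-2\zeta_2)\simeq-\eta J-\frac{\eta J^2}{z-\epsilon_b},\qquad\xi_1\simeq\operatorname{arccot}(2\zeta_1)+\eta\Lambda.
$$

Consequently $X\to-\Lambda/\kappa_c$ and $\eta P\to\kappa_c/(\kappa_c^2+\Lambda^2)$, which gives $S$ as in Eq. (28). After clearing fractions, the numerator and denominator of $S$ converge as analytic functions of $z$, and the limiting denominator has no real zero. The convergence is therefore uniform on bounded intervals, together with derivatives. For $J=0$ one replaces the second mirror by the perfect one.

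In Eq. (4), the field in front of the mobile mirror contributes a fraction of order $\eta\kappa_c$. Thus $\Sigma\simeq4(\hbar k_0)^2\Phi P(\omega)P(\omega_0)$.

Finally, let $u(x)$ fall linearly to zero across the first gap, and across an equal length in front of the mirror. Including this length in the system multiplies $U$ by $e^{2iz\eta}\to1$. The first gap holds $2\eta P(\omega_0)\Phi$ photons, and all other contributions to Eq. (9) vanish in relative terms. Hence $g^2\simeq2(\hbar k_0)^2\Phi P(\omega_0)/\eta$, and $\Sigma\to2\kappa_cg^2/(\kappa_c^2+\Lambda^2)$, as required.
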